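# Beyond CAT and DOG: Optimal Codes for Private Distributed Matrix Multiplication from Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct codes for private distributed matrix multiplication (PDMM) with outer product partitioning that evaluate at the intersection points of two plane curves. For $K\times L$ blocks and $T$ colluding workers, they need at most $(K+1)(L+1)+(T-1)^2$ workers. This removes the coprimality penalty of $\mathrm{CAT}_x$. They also use strictly fewer workers than the recent SHIFT and COVER codes wherever those are defined. We prove a matching converse for all linear schemes: for every $T$, the new codes are exactly optimal for all but finitely many pairs $(K,L)$. For all parameters, their excess over $KL$ workers is optimal within a factor of $7$.

## I. Introduction

A main node wants $N$ workers to compute a matrix product $\mathbf{AB}$, while no $T$ of them learn anything about $\mathbf A$ or $\mathbf B$. In the outer product partitioning, $\mathbf A$ has $K$ row blocks $\mathbf A_k$, $\mathbf B$ has $L$ column blocks $\mathbf B_\ell$, and each worker multiplies one pair of encoded blocks. Let $N^\star(K,L,T)$ be the least number of workers of a linear scheme over any finite field.

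For $K\ge L\ge T\ge2$, the scheme $\mathrm{CAT}_x$ of Hofmeister, Bitar and Wachter-Zeh [1] shows
$$N^\star\le (K+1)(L+1)+(T-1)^2+\kappa+\lambda,$$
where $\kappa,\lambda\ge 0$ are minimal such that $K+1+\kappa$ and $L+1+\lambda$ are coprime to $T-1$. Converse results were left open there.

*Contributions:*

1. We introduce complete-intersection (CI) codes. For all positive integers $K,L,T,\alpha,\beta$, they achieve
$$N_{\alpha,\beta}=KL+(K-1)\alpha+(L-1)\beta+2T+\big(\lceil T/\beta\rceil-\alpha-1\big)_+\big(\lceil T/\alpha\rceil-\beta-1\big)_+ . \tag{1}$$
For $T\ge2$, $N_{1,1}=(K+1)(L+1)+(T-1)^2$.
2. We show that $N^\star=N_{1,1}$ if $K\ge L\ge 2T^2$ and $K\ge4T^4$. More generally, $N^\star=\min_\beta N_{1,\beta}$ for every $L\le K$ once $K$ is large in terms of $T$.
3. We determine $N^\star$ for $T=2$ and all $K,L$, and the order of $N^\star-KL$ for all parameters.

*Related Work:* Degree tables and GASP are due to [2], [3], and PoleGap [4] carries them over to algebraic curves. Byrne, D'Oliveira and Tait [5] improved on these and on [1] in many cases with SHIFT and COVER. For *integer degree tables* they also proved $N\ge KL+(KLT^2)^{1/3}$, and showed that the optimum for $K=L=T=n$ is $n^2+(3+o(1))n^{4/3}$.

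For general linear schemes, Makkonen and Hollanti [7] proved $N\ge KL+\max(K,L)+2T-1$ assuming MDS masks. D'Oliveira et al. [6] proved $N\ge KL+K+L$ without that assumption. They settled $T=1$ and left a gap of two workers for $T=2$.

Our decoder is the classical Euler–Jacobi residue, and our privacy argument is a case of the uniform position principle (see [8]). Lemma 3 is a relative form of Petridis' lemma [9], which Lecouvey [10] first transferred to subspaces. Shortening is a standard tool for products of codes [11], and inequality (7) follows Castelnuovo's general position argument. We prove the versions we need.

*Notation:* Let $c_+=\max(c,0)$. Let $\mathcal P(i,j)$ be the space of polynomials of degree at most $i$ in $x$ and at most $j$ in $y$. The set of workers is $\Omega$, and functions in $\mathbb F^\Omega$ are multiplied pointwise. For subspaces $X,Y$, the span of all products is $XY$, and $X^j$ is the $j$-fold product. We write $X|_G$ for the restriction to $G\subseteq\Omega$, $X_z$ for the subspace vanishing at $z$, and $Z(v)$ for the zero set of $v$. Workers are *independent for $X$* if their evaluation functionals on $X$ are linearly independent.

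## II. Motivating Example: $K=L=T=3$

Here $\mathrm{CAT}_x$ and $\mathrm{GASP}_r$ need $22$ workers. We use $20$, over $\mathbb F_{31}$. Let
$$f=(x^2y-1)(x^2y+5),\qquad g=(y^2-x)(y^2+5x).$$
Their common zeros are given by $x^5=c^2/d$ and $y=c/x^2$ with $c,d\in\{1,-5\}$. The four values $c^2/d=1,6,25,26$ are fifth powers, so there are $20$ points, one per worker.

*Encoding:* With independent uniform masks $\mathbf R_i,\mathbf S_i$, each worker receives the values at its point of
$$\mathbf F=\mathbf A_1(x^3y^2+4xy)+\mathbf A_2(x^2y^2+4y)+\mathbf A_3xy^2+\mathbf R_1+\mathbf R_2y+\mathbf R_3y^2,$$
$$\mathbf G=\mathbf B_1(y^3+4xy)+\mathbf B_2(y^2+4x)+\mathbf B_3y+\mathbf S_1+\mathbf S_2x+\mathbf S_3x^2.$$
The coefficient of $\mathbf A_k$ is the polynomial part of $f/x^k$, and that of $\mathbf B_\ell$ is the polynomial part of $g/y^\ell$.

*Decoding:* The main node obtains $\mathbf A_k\mathbf B_\ell$ by summing the responses with weights $x^{k-1}y^{\ell-1}/J$, where $J=f_xg_y-f_yg_x$. This is an instance of Theorem 1 below.

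*Privacy:* The $20$ points have distinct $x$-coordinates. Their $y$-coordinates are also distinct, since $y^5=cd^2$ takes four different values. So any three workers see the masks through invertible Vandermonde matrices.

## III. Problem Setting

We use the linear model of [6], [7], with any number of masks. Worker $z\in\Omega$ receives
$$\widetilde{\mathbf A}_z=\sum_{k=1}^K u_k(z)\mathbf A_k+\sum_i r_i(z)\mathbf R_i,\qquad \widetilde{\mathbf B}_z=\sum_{\ell=1}^L v_\ell(z)\mathbf B_\ell+\sum_i s_i(z)\mathbf S_i,$$
and returns $\widetilde{\mathbf A}_z\widetilde{\mathbf B}_z$. The masks are uniform and independent of each other and of the inputs. Put
$$R=\langle r_i\rangle,\quad S=\langle s_i\rangle,\quad U=R+\langle u_k\rangle,\quad V=S+\langle v_\ell\rangle,\quad W=US+RV.$$

**Definition 1 (Linear Scheme).** These data form a private and decodable linear scheme if

- **(P)** $U|_Y=R|_Y$ and $V|_Y=S|_Y$ whenever $|Y|\le T$;
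- **(D)** the $KL$ functions $u_kv_\ell$ are linearly independent modulo $W$.

Condition (P) is equivalent to information-theoretic $T$-privacy for all input distributions. Condition (D) holds exactly when every $\mathbf A_k\mathbf B_\ell$ is a fixed linear combination of the responses [6, Thms. 1 and 2]. The model contains all schemes named above, and it is symmetric in $K$ and $L$.

We mostly use (D) in the following form. If subspaces $U'\subseteq U$ and $V'\subseteq V$ have dimension $i$ modulo $R$ and $j$ modulo $S$, respectively, then $U'V'$ has dimension $ij$ modulo $W$.

## IV. Complete-Intersection Codes

**Definition 2 (CI Code).** Let $\alpha,\beta,\mu,\nu\ge1$, $a=K+\beta$ and $b=L+\alpha$. A CI code consists of polynomials
$$f=\sum_i x^if_i(y)\in\mathcal P(a,\mu),\qquad g=\sum_j y^jg_j(x)\in\mathcal P(\nu,b)$$
and a set $\Omega\subset\mathbb F^2$ such that

- I) $f$ and $g$ are coprime, and $\deg_x g=\nu$;
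- II) $\Omega$ consists of $ab+\mu\nu$ common zeros of $f$ and $g$, at which the Jacobian determinant $J$ is nonzero;
- III) $R=\mathcal P(\beta-1,\mu)|_\Omega$ and $S=\mathcal P(\nu,\alpha-1)|_\Omega$ are MDS codes of dimensions $\beta(\mu+1)\ge T$ and $\alpha(\nu+1)\ge T$.

The data blocks are encoded with $u_1,\dots,u_K$ and $v_1,\dots,v_L$, where
$$u_k=\sum_{i\ge k}x^{i-k}f_i(y),\qquad v_\ell=\sum_{j\ge \ell}y^{j-\ell}g_j(x).$$

**Theorem 1.** A CI code is a private and decodable linear scheme, and
$$\mathbf A_k\mathbf B_\ell=\sum_{z=(\xi,\eta)\in\Omega}\frac{\xi^{k-1}\eta^{\ell-1}}{J(z)}\,\widetilde{\mathbf A}_z\widetilde{\mathbf B}_z .$$

The proof is in Appendix A.

**Example 1.** Take $\alpha=\beta=1$, $f=x^{K+1}y^{T-1}-1$ and $g=y^{L+1}-x^{T-1}$. When $\kappa=\lambda=0$, this is $\mathrm{CAT}_x$ up to scaling and reordering. The coprimality conditions of [1] are what condition III) requires of these two binomials.

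## V. A Family of CI Codes

**Construction 1 ($\mathrm{CI}_{\alpha,\beta}$).** Set $\mu=\max(\lceil T/\beta\rceil-1,\alpha)$ and $\nu=\max(\lceil T/\alpha\rceil-1,\beta)$, and choose $f,g$ generic. Shorten $U$ at $\beta(\mu+1)-T$ workers and $V$ at $\alpha(\nu+1)-T$ other workers. Then remove all of these workers.

**Theorem 2.** For all positive integers $K,L,T,\alpha,\beta$, Construction 1 gives a private and decodable scheme with the number of workers $N_{\alpha,\beta}$ in (1). It exists over some finite field of each characteristic, and over infinitely many prime fields.

The proof is in Appendix B.

## VI. Converse Results

The lower bounds in this section hold over every field and do not assume MDS masks.

**Theorem 3.** For all $K,L,T\ge1$,
$$N^\star\ge KL+\max\big\{K+L+2T-2,\ (KLT^2)^{1/3}\big\}.$$

The first bound implies those of [6] and [7]. The second extends the bound of [5] from integer degree tables to all linear schemes.

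**Corollary 1.** If $T\le2$ or $\min(K,L)=1$, then $N^\star=KL+K+L+2T-2$. For all parameters, with $w=\max\{K,L,T,(KLT^2)^{1/3}\}$, we have $w\le N^\star-KL\le 7w$.

Both are proven in Appendix D. Our main result follows.

**Theorem 4.** Let $T\ge2$ and $K\ge L$.

a) If $L\ge2T^2$ and $K\ge4T^4$, then $N^\star=(K+1)(L+1)+(T-1)^2$.

b) There is a number $K_0(T)$ such that, whenever $K\ge K_0(T)$,
$$N^\star=K(L+1)+T+\min_{1\le j\le L}\Big\{(T-1)j+(L-j)\Big\lceil\frac{T}{j+1}\Big\rceil\Big\}. \tag{2}$$

In both cases the optimum is attained by some $\mathrm{CI}_{1,\beta}$.

The proof is in Appendices E to G. It gives no explicit value of $K_0(T)$.

## VII. Numerical Comparison

**Proposition 1.** For all admissible parameters of $\mathrm{SHIFT}_{r,s}$ and of $\mathrm{COVER}_r$, some $\mathrm{CI}_{\alpha,\beta}$ uses strictly fewer workers.

The proof is in Appendix H. The table lists small cases, including the three record examples of [5].

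| $(K,L,T)$ | Earlier scheme | $\mathrm{CI}_{\alpha,\beta}$ | $(\alpha,\beta)$ | Theorem 3 |
|---|---|---|---|---|
| $(3,3,3)$ | 22 (GASP) | 20 | $(1,1)$ | 19 |
| $(4,4,4)$ | 34 (CAT) | 33 | $(1,2)$ | 30 |
| $(5,3,4)$ | 33 (SHIFT) | 31 | $(1,2)$ | 29 |
| $(5,3,6)$ | 40 (COVER) | 37 | $(1,3)$ | 33 |
| $(5,5,6)$ | 56 (COVER) | 52 | $(1,2)$ | 45 |

For $K=L=T=n=m^3$ with $m\ge2$, we get $N_{m,m}=n^2+3n^{4/3}-n^{2/3}+1$. This is $n-n^{1/3}$ fewer than the SHIFT code given in [5].

CI codes are not always best. For fixed $K,L\ge2$ and large $T$, $\mathrm{GASP}_{\rm big}$ needs only $2KL+2T-1$ workers.

## VIII. Conclusion

For each $T$, the optimal number of workers of a linear scheme is now known for all but finitely many $(K,L)$. The remaining pairs are open. In particular, for $K=L=T=n$ we only place the coefficient of $n^{4/3}$ between $1$ and $3$. We have not tried to minimize the field size, and the converses do not cover nonlinear schemes or a finer splitting of the blocks.

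## Appendix

### A. Proof of Theorem 1

Condition III) gives (P). For decodability, we regard polynomials as functions on $\Omega$ and put
$$H=\mathcal P(a+\nu-2,\,b+\mu-2),\qquad H_1=\mathcal P(a-2,\mu),\qquad H_2=\mathcal P(\nu,b-2).$$

*A functional that kills $H$.* The polynomials $fP+gQ$ with $P\in\mathcal P(\nu-2,b-2)$ and $Q\in\mathcal P(a-2,\mu-2)$ lie in $H$ and vanish on $\Omega$. By I), the map $(P,Q)\mapsto fP+gQ$ is injective. Hence
$$\dim H|_\Omega\le(a+\nu-1)(b+\mu-1)-(\nu-1)(b-1)-(a-1)(\mu-1)=|\Omega|-1.$$
So some nonzero functional $\Lambda$ on $\mathbb F^\Omega$ vanishes on $H$.

*Reduction rules.* Since $f=0$ on $\Omega$,
$$x^mu_k=\begin{cases}u_{k-m}-\sum_{i=k-m}^{k-1}x^{i-k+m}f_i,& m<k,\\[2pt] -\sum_{i<k}x^{i-k+m}f_i,& m\ge k.\end{cases} \tag{3}$$
Moreover, $u_k\in H_1$ for $k\ge2$. The same statements hold for $y^mv_\ell$ and $H_2$. Thus, for $k,k'\le K$ and $\ell,\ell'\le L$,
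$$x^{k'-1}u_k\equiv\delta_{kk'}u_1 \pmod{H_1},\qquad y^{\ell'-1}v_\ell\equiv\delta_{\ell\ell'}v_1\pmod{H_2}. \tag{4}$$

Next we show that, on $\Omega$,
$$H_1H_2+H_1v_1+u_1H_2\subseteq H. \tag{5}$$
The first summand is clear. For the second, write $h\in H_1$ as $h_0(x)+yh'$. Then $h_0v_1\in H$ by degrees, and $yh'v_1=-h'g_0\in H$. The third is symmetric.

*The weights.* Fix $z=(\xi,\eta)\in\Omega$ and write
$$f=(x-\xi)u+(y-\eta)\tilde f(y),\qquad g=(x-\xi)\tilde g(x)+(y-\eta)v,$$
where $u=\sum_{k=1}^a\xi^{k-1}u_k$ and $v=\sum_{\ell=1}^b\eta^{\ell-1}v_\ell$. Let $\Delta=uv-\tilde f\tilde g$. By Cramer's rule, $(x-\xi)\Delta$ and $(y-\eta)\Delta$ vanish on $\Omega$. So $\Delta$ is $J(z)$ times the indicator function $1_z$.

By (5) and $\tilde f\tilde g\in H$, we have $\Delta\equiv u_1v_1$ modulo $H$. Therefore $J(z)\Lambda(1_z)=\Lambda(u_1v_1)$ for every $z$. As $\Lambda\ne0$, we may scale it so that $\Lambda(u_1v_1)=1$ and $\Lambda(h)=\sum_z h(z)/J(z)$.

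*Decoding.* By (4) and (5), $\Lambda(x^{k'-1}y^{\ell'-1}u_kv_\ell)=\delta_{kk'}\delta_{\ell\ell'}$. It remains to show $x^{k'-1}y^{\ell'-1}W\subseteq H$.

For $RS$ this follows from the degrees. For $u_kS$, we meet $x^mu_k$ with $m\le K+\nu-1$. By (3), it agrees on $\Omega$ with a polynomial of $x$-degree at most $\max(a-1,m-1)\le a+\nu-2$. The total $y$-degree is at most $\mu+(\alpha-1)+(L-1)=b+\mu-2$. The case $Rv_\ell$ is symmetric. ∎

### B. Proof of Theorem 2

Work first over an algebraically closed field. By Bertini's theorem, a generic $f$ defines a smooth irreducible curve $C$ of bidegree $(a,\mu)$ in $\mathbb P^1\times\mathbb P^1$. A generic $g$ meets $C$ transversally in $ab+\mu\nu$ points, all affine. This gives I) and II).

*Condition III).* By symmetry it suffices to treat $S$, with $f$ fixed as above. Let $S_0=\mathcal P(\nu,\alpha-1)$. Since $\alpha-1<\mu$, no nonzero element of $S_0$ vanishes on $C$.

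For $2\le j\le\dim S_0$, consider the $j$-tuples of distinct affine points of $C$ that are minimally dependent for $S_0$. A generic $j$-tuple is independent, so these tuples form a constructible set of dimension at most $j-1$. We claim that a generic $g$ vanishes on none of them.

- Suppose the $y$-coordinates of a tuple $(z_1,\dots,z_j)$ are not all equal. Given $i$, choose $l$ with $y(z_l)\neq y(z_i)$. By minimality, some $\sigma\in S_0$ is nonzero at $z_i$ and vanishes at all points of the tuple other than $z_i$ and $z_l$. Then $\sigma\cdot(y-y(z_l))\in\mathcal P(\nu,b)$ is nonzero only at $z_i$. So the tuple imposes $j$ independent conditions on $g$.
- The tuples with equal $y$-coordinates form a set of dimension at most $1$. Each imposes at least two conditions, because $\nu\ge1$.

In both cases the number of conditions exceeds the dimension of the family, which proves the claim. Hence I) to III) hold for generic $(f,g)$.

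*Shortening.* Choose disjoint sets $Y_1,Y_2$ of sizes $\dim R-T$ and $\dim S-T$. Replace $R$ by its subspace vanishing on $Y_1$, and subtract from each $u_k$ an element of the old $R$ that agrees with it on $Y_1$. Do the same for $S$ and the $v_\ell$ on $Y_2$.

The space $W$ can only shrink, and $u_kv_\ell$ is unchanged modulo the old $W$, so (D) persists. All products now vanish on $Y_1\cup Y_2$. On the other workers, the masks are MDS of dimension $T$. The number of these workers is
$$ab+\mu\nu-\beta(\mu+1)-\alpha(\nu+1)+2T=KL+(K-1)\alpha+(L-1)\beta+2T+(\mu-\alpha)(\nu-\beta),$$
which is (1). It is positive, so $Y_1$ and $Y_2$ exist.

*Fields.* Over $\overline{\mathbb F}_p$, the finitely many coefficients and points lie in a finite field. Over $\overline{\mathbb Q}$, they lie in a number field, and we may reduce modulo all but finitely many of its infinitely many primes of degree one. ∎

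### C. Preliminaries for the Converses

**Lemma 1.** To prove a lower bound on $N$, we may assume that $\mathbb F$ is algebraically closed, $\dim R=\dim S=T$, $1\in R\cap S$ and $UV=\mathbb F^\Omega$. Then $N=KL+\dim W$.

*Proof.* Both (P) and (D) survive extension of scalars. Delete the workers at which $U$ or $V$ vanishes identically.

If $\dim R<T$, then $\dim R+1$ workers that are independent for $U$ violate (P). So we can replace $R$ by a generic $T$-dimensional subspace. This has the same restriction to each set of at most $T$ workers, and $W$ can only shrink. Do the same for $S$.

Divide $U$ and $V$ by nowhere vanishing elements of $R$ and $S$, respectively. Finally, restrict to an information set of $UV$. ∎

We assume this form from now on. For nonzero $r\in R$, let $U^r$ consist of the elements of $U$ that vanish on $Z(r)$. Define $V^s$ in the same way.

**Lemma 2.** Let $r\in R$ and $s\in S$ be nonzero.

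a) $U=R+U^r$ and $V=S+V^s$.

b) Multiplication by $s$ is injective on $U$, and multiplication by $r$ is injective on $V$.

c) $|Z(s)|\le\dim US-\dim U$ and $|Z(r)|\le\dim RV-\dim V$.

d) $\dim(rsUV)\ge KL$ and $\dim(rUV)\ge K(L+1)$.

*Proof.* a) We have $\dim R|_{Z(r)}\le T-1$. If $U|_{Z(r)}$ were larger, at most $T$ workers in $Z(r)$ would violate (P).

b) If $us=0$, then $uV^s=0$, so $u\in R$ by a) and (D). If $u\ne0$, then $Z(u)\cup Z(s)=\Omega$ gives $U^uV^s=0$. This contradicts a) and (D).

c) By a), $|Z(s)|=\dim (UV)|_{Z(s)}=\dim(US)|_{Z(s)}$. The restriction kills $Us$, which has dimension $\dim U$ by b). The other bound is symmetric.

d) The space $U^rV^s$ vanishes on $Z(rs)$ and has dimension at least $KL$. The space $U^rV$ vanishes on $Z(r)$, has dimension $KL$ modulo $W$, and contains $U^r\subseteq W$, which has dimension at least $K$. ∎

**Lemma 3.** Let $Y\ne0$, $B$ and $M$ be subspaces of $\mathbb F^\Omega$. Choose a nonzero $X\subseteq Y$ minimizing $\theta=(\dim(XB+M)-\dim M)/\dim X$. Then, for every subspace $C$,
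$$\dim(XBC+MC)\le\dim MC+\theta\dim XC .$$

*Proof.* Let $c_1,c_2,\dots$ be a basis of $C$. Put $C_i=\langle c_1,\dots,c_i\rangle$ and $X_i=\{x\in X: xc_i\in XC_{i-1}\}$. Then $\dim XC_i-\dim XC_{i-1}=\dim X-\dim X_i$.

Since $(X_iB+M)c_i\subseteq XBC_{i-1}+MC$, the dimension of $XBC_i+MC$ exceeds that of $XBC_{i-1}+MC$ by at most
$$\dim(XB+M)-\dim(X_iB+M)\le\theta(\dim X-\dim X_i).$$
Sum over $i$. ∎

### D. Proofs of Theorem 3 and Corollary 1

*First bound.* Let $Y_1$ be a set of $T-1$ workers independent for $R$, and let $r\ne0$ in $R$ vanish on $Y_1$. By Lemma 2b), there is a set $Y_2$ of $T-1$ workers outside $Z(r)$ that are independent for $S$. Let $s\neq0$ in $S$ vanish on $Y_2$. Then $U^r\cap R=\langle r\rangle$ and $V^s\cap S=\langle s\rangle$, so $\dim U^r=K+1$ and $\dim V^s=L+1$.

The subspace $R+rS$ of $W$ restricts onto $\mathbb F^{Y_1\cup Y_2}$, while $U^rs+rV^s\subseteq W$ vanishes there. Hence
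$$\dim W\ge 2T-2+(K+1)+(L+1)-\dim Q,\qquad Q=\{(u,v)\in U^r\times V^s: us=rv\}.$$
It remains to show $\dim Q\le2$. Otherwise, take $(u,v),(u',v')\in Q$ independent modulo $(r,s)$. Both projections of $Q$ are injective by Lemma 2b). So $u,u'$ are independent modulo $R$, and $v,v'$ are independent modulo $S$.

But $rs(uv'-u'v)=0$, and $uv'-u'v$ vanishes on $Z(rs)$. Thus $uv'=u'v$, contradicting (D).

*Second bound.* Apply Lemma 3 with $M=0$ to $(S,U)$ and to $(R,V)$. This gives nonzero $X\subseteq S$ and $X'\subseteq R$ with ratios $\theta,\theta'\le\dim W/T$. By Lemma 2d),
$$KL\le\dim(XUX'V)\le\theta\dim(XX'V)\le\theta\theta'\dim(XX')\le(\dim W)^3/T^2 .$$

*Corollary 1.* The first bound equals $N_{1,1}$ for $T\le2$, and it equals $N_{1,T}$ for $L=1$. The inequality $N^\star-KL\ge w$ is immediate.

For the upper bound, take $\alpha=\lceil w/K\rceil$ and $\beta=\lceil w/L\rceil$. The three middle terms of (1) are at most $2w$ each. The last term is at most $T^2/(\alpha\beta)\le KLT^2/w^2\le w$. ∎

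### E. Spaces of Small Growth

From now on $T\ge2$. Put
$$t=T-1,\quad M=US,\quad \gamma=\dim M-\dim U,\quad \rho=\lfloor\gamma/t\rfloor,\quad \delta=\dim W-\dim M.$$
Then $U\subseteq M$ and
$$N=K(L+1)+T+\gamma+\delta. \tag{6}$$

**Lemma 4.** We have $\gamma\ge t$, and the following bounds hold.

a) For every $G\subseteq\Omega$,
$$\dim(UM)|_G\le(\rho+1)\dim U|_G+E,\qquad E=\frac{t-1}{2t}\gamma^2+t^2\gamma .$$

b) For every $j\ge1$,
$$\dim US^j-\dim U\le\rho\dim S^j+\gamma\,(\dim S^j-\dim S^{j-1}+\gamma).$$

*Proof.* For a subspace $X\subseteq U$ and a worker $z$, define
$$\gamma(X)=\dim XS-\dim X,\qquad \rho(X)=\lfloor\gamma(X)/t\rfloor,\qquad \phi_z(X)=\dim XS-\dim XS_z .$$

*Fibers.* If $z_1,\dots,z_t$ are independent for $S$, then
$$\sum_{i=1}^t\phi_{z_i}(X)\le\gamma(X). \tag{7}$$
To see this, choose $s_i\in S$ with $s_i(z_j)=\delta_{ij}$. Under $XS\to\bigoplus_i XS/XS_{z_i}$, the space $Xs_i$ maps onto the $i$th summand and to zero in the others. So the map is onto. It kills $Xs$ for a nonzero $s\in S$ vanishing at all $z_i$, and $\dim Xs=\dim X$ by Lemma 2b). This proves (7).

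As $\phi_z(U)\ge1$ for all $z$, we get $\gamma\ge t$. Also, the set
$$\mathcal B(X)=\{z:\phi_z(X)>\rho(X)\}$$
contains at most $t-1$ workers that are independent for $S$.

*Steps.* A step replaces $X$ by $X'=X_z$, for a worker $z$ at which some $u\in X$ is nonzero. We have $XS=X'S+\langle u\rangle+uS_z$, and only $u$ is nonzero at $z$. So the *drop* $e=\gamma(X)-\gamma(X')$ equals the dimension of $uS_z$ modulo $X'S$. In particular:

- $0\le e\le t$;
- if $e<t$, then $us'\in X'S$ for some nonzero $s'\in S_z$;
- if $e=0$, then $uS_z\subseteq X'S$.

A chain of steps from $U$ has at most $\gamma$ steps with $e>0$, and at most $\rho$ steps with $e=t$.

*Proof of b).* Take any chain from $U$ to $0$, and consider $\dim XS^j-\dim X'S^j$.

- If $e=0$, it is at most $1$, since $uS^j\subseteq X'S^j+\langle u\rangle$ by induction on $j$.
- If $e=t$, it is at most $\dim S^j$.
- Otherwise it is at most $\dim S^j-\dim s'S^{j-1}\le\dim S^j-\dim S^{j-1}+\gamma$, by Lemma 2c).

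Summing gives b).

*Proof of a).* Start from $X=U$. At each stage, choose a nonzero $s\in S$ vanishing on $\mathcal B(X)$. If $Xs$ vanishes on $G$, stop. In that case $(XXS)|_G$ is supported on $Z(s)$ and has dimension at most $\gamma$. Otherwise, make a step at some $z\in G$ where $Xs$ does not vanish.

Let $\Delta=\dim(XXS)|_G-\dim(X'X'S)|_G$. We compare $\Delta$ with the decrease of
$$\Psi(X)=(\rho(X)+1)\dim X|_G,$$
which is always at least $\rho(X)+1$. Note that $XXS=X'X'S+uXS$.

- **$e=t$.** Here $\Delta\le\dim(XS)|_G\le\dim X|_G+\gamma(X)$, while $\Psi$ decreases by $\dim X|_G+\rho(X)$. The excess is at most $\gamma(X)-\rho(X)$.
- **$0<e<t$.** Here $uX's'\subseteq X'X'S$, so $\Delta\le\dim XS-\dim X'=\gamma(X)+1$. The excess is again at most $\gamma(X)-\rho(X)$.
- **$e=0$.** Here $uX'S_z\subseteq X'X'S$, so $\Delta\le\dim XS-\dim X'S_z=1+\phi_z(X')$. There is no excess unless $z\in\mathcal B(X')$, and we then call the step *exceptional*. As $\dim X'S_z\ge\dim XS_z-t$ and $z\notin\mathcal B(X)$, we always have $\Delta\le\rho(X)+t$. So an exceptional step has excess at most $t-1$.

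We count the exceptional steps. If $e=0$, then $XS=X'S+\langle us\rangle$. For $z'\in\mathcal B(X)$ we have $us\in XS_{z'}$, so $X'S/X'S_{z'}\to XS/XS_{z'}$ is onto. Hence $\mathcal B(X)\subseteq\mathcal B(X')$. Since $s(z)\ne0$, an exceptional step raises the rank of $S$ on this set. So there are at most $t-1$ exceptional steps for each value of $\gamma(X)$.

The steps with $e>0$ have distinct values of $\gamma(X)$, and $i-\lfloor i/t\rfloor\le(i+1)(t-1)/t$. Altogether,
$$\dim(UM)|_G-\Psi(U)\le\frac{t-1}{t}\cdot\frac{\gamma(\gamma+3)}2+(\gamma+1)(t-1)^2+\gamma .$$
Since $\gamma\ge t$, this is at most $E$. ∎

### F. Proof of Theorem 4a)

The upper bound is $N_{1,1}$. The case $T=2$ is Corollary 1, so let $t\ge2$. By (6), we must show
$$\gamma+\delta\ge L+t(t-1).$$
Since $L\le K$, we may assume $\gamma\le K+t^2$.

*Case $\gamma\ge t^2$.* Let $V'=V\cap M$ and $i=\dim V'-T$. Note that $S\subseteq V'$. As $V\subseteq W$, we have $\delta\ge L-i$.

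The space $UV'\subseteq UM$ contains $M\subseteq W$ and has dimension $Ki$ modulo $W$. Lemma 4a) therefore gives
$$Ki+(K+T+\gamma)\le(\rho+1)(K+T)+E.$$
Using $\rho T\le\gamma+\rho$, we get $i\le\rho+(E+\rho)/K$. Hence $\gamma+\delta\ge L+h(\gamma)$, where
$$h(\gamma)=\Big(1-\frac1t\Big)\gamma\Big(1-\frac{\gamma}{2K}\Big)-\frac{(t^2+1)\gamma}{K}.$$
The function $h$ is concave. As $K\ge4T^4$, its values at the two endpoints satisfy
$$h(t^2)\ge t(t-1)-\frac{3t^4/2+t^2}{K}>t(t-1)-1,\qquad h(K+t^2)\ge \frac K5-2(t^2+1)>t^2 .$$
Since $\gamma+\delta$ is an integer, the claim follows.

*Case $\gamma<t^2$.* Write $\rho=t-1-j$ with $j\ge0$. Since $\gamma<t(\rho+1)$, we have $E\le\frac32t^3(\rho+1)$. Lemma 4a) and $K\ge4T^4$ give
$$\dim UM\le(\rho+1)K\Big(1+\frac1{2T}\Big).$$
Apply Lemma 3 to $R$, $V$ and $M$, with $C=U$. Here $\theta\le\delta/T$ and $XU\subseteq UM$. With Lemma 2d), we obtain
$$K(L+1)\le\dim XVU\le(1+\delta/T)\dim UM .$$
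Since $L\ge2t^2$, it follows that
$$T+\delta\ge(L+1)\frac{t+1/2}{t-j}\ge(L+1)\Big(1+\frac{2j+1}{2t}\Big)\ge L+1+(2j+1)t .$$
So $\delta\ge L+2jt$. Adding $\gamma\ge t(t-1-j)$ proves the claim. ∎

### G. Proof of Theorem 4b)

*Upper bound.* For $1\le j\le L$, let $\beta=\lceil T/(j+1)\rceil$. Then $\beta\le t$ and $\lceil T/\beta\rceil\le j+1$, so (1) gives
$$N_{1,\beta}\le K(L+1)+T+tj+(L-j)\beta .$$
For $j=t$ this is the value in part a). So a) implies b) for $L\ge2T^2$, and it suffices to prove the lower bound for each fixed $L$ and large $K$.

*Setup.* Suppose there is a sequence of schemes with $K\to\infty$ and fewer workers than (2). We write $O(1)$ for quantities bounded along the sequence.

By (6), $\gamma+\delta$ is less than the minimum in (2), so we may assume that $\gamma$ is constant. If $\rho\ge L$, then $\gamma\ge tL$, which is the term $j=L$. Hence $1\le\rho<L$. Put $m=L-\rho$.

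For $X\subseteq R$, let $\delta(X)=\dim(XV+M)-\dim M$, so that $\delta(R)=\delta$. Suppose every nonzero $X\subseteq R$ had a proper subspace $X'$ with
$$\delta(X)\ge\delta(X')+m\Big\lceil\frac{\dim X-\dim X'}{\rho+1}\Big\rceil .$$
Iterating would give $\delta\ge m\lceil T/(\rho+1)\rceil$. Then $\gamma+\delta$ would be at least the term $j=\rho$, which is excluded. So each scheme has a nonzero $X\subseteq R$ with no such $X'$. Fix it, and assume that $\dim X$ is constant.

*Flags.* Take any subspace $\Sigma\subseteq\mathbb F^\Omega$ with a complete flag $\Sigma=\Sigma_0\supset\Sigma_1\supset\dots\supset 0$, and elements $\sigma_i\in\Sigma_{i-1}\setminus\Sigma_i$. Put
$$p_i=\dim\Sigma_{i-1}X-\dim\Sigma_iX,\qquad q_i=\dim(\Sigma_{i-1}XV+\Sigma M)-\dim(\Sigma_iXV+\Sigma M).$$
The subspace $X'=\{r\in X:\sigma_ir\in\Sigma_iX\}$ has codimension $p_i$ in $X$. Multiplication by $\sigma_i$ maps $XV+M$ onto the quotient whose dimension is $q_i$, and it kills $X'V+M$. So $q_i\le\delta(X)-\delta(X')\le\delta$. By the choice of $X$,
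$$q_i\le m\Big\lceil\frac{p_i}{\rho+1}\Big\rceil,\quad\text{with strict inequality if }p_i>0. \tag{8}$$

*Relations.* Let $\mathcal N_k$ be the kernel of the multiplication map $X\otimes\mathrm{Sym}^kS\to\mathbb F^\Omega$. Evaluating the second factor at a worker $z$ gives a subspace $\mathcal N_k(z)\subseteq X$, and
$$XS^k/X(S^k)_z\cong X/\mathcal N_k(z). \tag{9}$$

The sum $\bigoplus_k\mathcal N_k$ is a graded submodule of a free module of rank $\dim X$ over a polynomial ring in $T$ variables. Fix bases and a monomial order. By a diagonal argument, we may assume that the initial submodules converge degree by degree along the sequence. By Dickson's lemma, the limit is generated in degrees at most some $k_0$.

So for each fixed $k\ge k_0$, all late members of the sequence satisfy $\mathcal N_k=\mathrm{Sym}^{k-k_0}S\cdot\mathcal N_{k_0}$. For these members, $\mathcal N_k(z)=\mathcal N_{k_0}(z)$ for all $z$. Define
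$$G=\{z\in\Omega:\dim X/\mathcal N_{k_0}(z)\le\rho+1\}.$$

*Step 1: $|G|=O(1)$.* Let $n=\dim U|_G$. The set $G$ is the support of some $h\in S^{Tk_0}$. Indeed, take a generic combination of the minors of order $\dim X-\rho-1$ of a matrix whose rows span $\mathcal N_{k_0}$, or $h=1$ if this order is not positive.

Let $\Sigma$ consist of the elements of $U$ supported on $G$. It contains $U\cap Uh$. Now $Uh$ has dimension $n$ and lies in $US^{Tk_0}$, where $U$ has codimension $O(1)$ by Lemma 4b). So $\dim\Sigma=n-O(1)$.

Form a flag in $\Sigma$ by shortening successively at workers $z_i\in G$. The elements $\sigma\in\Sigma$ with $\sigma S^{k_0}\subseteq U$ form a subspace of codimension $O(1)$. For all but $O(1)$ indices $i$, we can choose $\sigma_i$ in this subspace.

For such $i$, we have $\sigma_i(S^{k_0})_{z_i}\subseteq\Sigma_i$. By (9), $\sigma_ir\in\Sigma_iX$ for all $r\in\mathcal N_{k_0}(z_i)$. So $p_i\le\rho+1$, and (8) gives $q_i\le m-1$. Hence
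$$\sum_i q_i\le(m-1)n+O(1).$$

On the other hand, (D) and $\Sigma\subseteq\Sigma V\cap W$ give $\dim\Sigma V\ge(L+1)n-O(1)$. Multiplying by a nonzero $r\in X$ loses at most $|Z(r)|=O(1)$ dimensions, by Lemma 2c). Lemma 4a) gives $\dim\Sigma M\le(\rho+1)n+O(1)$. Hence
$$\sum_i q_i\ge\dim\Sigma XV-\dim\Sigma M\ge mn-O(1).$$
So $n=O(1)$, and $|G|=\dim(UV)|_G\le n(L+T)=O(1)$.

*Step 2: the contradiction.* Fix a small $\varepsilon>0$. Implied constants below depend only on $L$ and $T$.

We have $\dim S^k\le\binom{k+t}{t}$. Also $\dim S^k>k$ whenever $N>k\gamma$, because by Lemma 2c) a nonzero polynomial of degree at most $k$ in a nonconstant $s\in S$ vanishes on at most $k\gamma$ workers. So for every late member of the sequence there is a $k\ge k_0$, in a bounded range, such that $d=\dim S^k$ satisfies
$$d\ge(|G|+1)/\varepsilon,\qquad\dim S^{k+1}\le(1+\varepsilon)\dim S^{k-1}.$$
By Lemma 4b), $U$ has codimension at most $(\rho+O(\varepsilon))d$ in $US^{k+1}$, and hence also in $US^k$.

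Take $\Sigma=S^k$ with any flag, and write $\sum_ip_i=\dim XS^k=cd$. Let $P$ be an information set of $S^k$. As in the proof of (7), $XS^k$ maps onto $\bigoplus_{z\in P}XS^k/X(S^k)_z$. By (9), each summand with $z\notin G$ has dimension at least $\rho+2$. So $c\ge\rho+2-O(\varepsilon)$, and (8) gives
$$\frac1d\sum_iq_i\le m\,\frac{c+\rho}{\rho+1}\le m(c-\rho)+O(\varepsilon).$$

Now let $U'=U\cap XS^k$. Since $XS^k\subseteq US^k$, we have $\dim U'\ge(c-\rho-O(\varepsilon))d$. The space $U'V$ lies in $\Sigma XV$. By (D), it has dimension at least $L(\dim U'-T)$ modulo $M$. Passing from $M$ to $\Sigma M=US^{k+1}$ loses at most $(\rho+O(\varepsilon))d$ dimensions. Hence
$$\frac1d\sum_iq_i\ge L(c-\rho)-\rho-O(\varepsilon).$$

As $L-m=\rho$, the last two displays give $\rho(c-\rho-1)\le O(\varepsilon)$. For small $\varepsilon$, this contradicts $\rho\ge1$ and $c\ge\rho+2-O(\varepsilon)$. ∎

### H. Proof of Proposition 1

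Let $p=\lceil T/r\rceil$. Both families require $r<T$, so $p\ge2$.

By [5, Thm. 2], $\mathrm{COVER}_r$ uses $KL+Lr+(p-1)K+2T-1$ workers. This exceeds $N_{p-1,r}$ by $p+r-2\ge1$.

For $\mathrm{SHIFT}_{r,s}$ we have $r<s\le\min(T,K+1)$. Let $q=\lceil T/s\rceil\le p$. Dropping a nonnegative term from [5, Thm. 1], the number of workers is at least
$$KL+(p+q-1)(r+s-1)+rL+q(K-s+1)-2(pr-T)-(qs-T).$$
This equals
$$KL+(K-1)q+(L-1)r+2T+(p-q-1)(s-r-1)+T-r .$$
If $p>q$, this is at least $N_{q,r}+T-r$, because $\lceil T/q\rceil\le s$. If $p=q$, it equals $N_{p-1,r}+K+T-s$. Both differences are positive. ∎
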